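\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathbf e}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Poisson Limit Theorems without a hyperbolic factor]{Poisson Limit Theorems for translation flows and for products without a hyperbolic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Poisson Limit Theorem for visits to small balls, at almost every point, for the time-one map of almost every translation flow of genus at least two. The same holds for the product of almost every interval exchange of genus at least two with almost every rotation. These maps are piecewise isometries of zero entropy and depend on finitely many parameters. On flat tori the statement is false. The role usually played by mixing is taken by symmetries coming from rigidity times.
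\end{abstract}
\maketitle

\part{Results}

\section{Introduction}

Rare independent events arrive according to a Poisson process. Many deterministic systems imitate this, in that their visits to a shrinking ball satisfy a Poisson Limit Theorem (PLT). Results of this kind cover Markov chains \cite{Pit}, toral automorphisms \cite{DGS}, partially hyperbolic maps \cite{Dol}, Young towers \cite{CC,PS,BuSu}, and systems which are exponentially mixing of all orders \cite{DFL,A26}. In each case independence is supplied by decay of correlations.

Auer \cite{A} showed that only part of the system has to be chaotic. He proved the PLT for products $T\times R$ in which $T$ is exponentially mixing of all orders and has large dimension, while $R$ may be elliptic or parabolic. He also obtained skew products of zero entropy, built from exponentially mixing actions, and proposed to look for the most flexible conditions that imply the PLT.

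The natural test for such conditions is provided by the classical systems of zero entropy, which have no hyperbolic ingredient. For integrable systems the limit laws come from random lattices and are not Poisson \cite{DMS}. Grzegorek and Kupsa \cite{GK} obtained exponential return times to cylinders in a zero entropy process constructed for that purpose. For interval exchanges and translation flows one has logarithm laws \cite{KM} and weak mixing, with rates \cite{AF,F22,BS,AFS}, but never mixing \cite{Kat}. We know of no finite-dimensional family of elliptic or parabolic maps in which the PLT has been proved for typical parameters. The obstacle is familiar from the sequence $n^2\alpha$ \cite{RS}: averaging over finitely many parameters gives the first few correlation functions, whereas the Poisson law involves all of them.

We prove the PLT in two such families, as the radius tends to zero without passing to a subsequence:
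\begin{itemize}
\item products of a typical interval exchange of genus at least two with a typical rotation (Corollary~\ref{cor:prod});
\item time-one maps of typical translation flows of genus at least two (Theorem~\ref{thm:flow}).
\end{itemize}
Both follow from a theorem on skew products over interval exchanges.

Independence comes from rigidity. By an observation of Veech \cite{V84}, a typical interval exchange $T$ has many times $n$ at which $T^n$ is very close to the identity off a set of small measure. Applying $T^n$ to the initial point keeps most visits to the target and discards a few. Since there are many such times, almost any prescribed visit can be discarded while the others are kept. This reduces the PLT to statements about pairs of visits.

Several tools are borrowed. Comparing hitting and return statistics is the method of \cite{HSV,HLV}, and our use of symmetries is in the spirit of Stein's exchangeable pairs \cite{CDM}. Pair correlations are controlled through additive energy as in \cite{RS,ALL}. The energy is estimated by matrix Riesz products and the Erd\H os--Kahane argument, following Bufetov and Solomyak \cite{BS}.

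\section{Preliminaries}

\begin{definition}
Let $S$ preserve a probability measure $\mu$. A family of sets $Q=Q_r$ with $0<q:=\mu(Q)\to0$ is \emph{Poisson} if, under $\mu$, the point process $\sum_{n\ge1}(1_Q\circ S^n)\,\delta_{nq}$ converges in law to the unit Poisson process on $[0,\infty)$. We say that $S$ \emph{satisfies the PLT at $z^*$} if the balls $B_r(z^*)$, $r\to0$, are Poisson.
\end{definition}

Equivalently, the first hitting time and the consecutive return times, multiplied by $q$, converge to independent standard exponential variables, which is the definition in \cite{A}. Another equivalent form is
\begin{equation}\label{eq:laplace}
\int \exp\Big(-\sum_{n\ge1}f(nq)\,1_Q\circ S^n\Big)d\mu\longrightarrow\exp\Big(-\int_0^\infty(1-e^{-f})\Big)
\end{equation}
for all compactly supported Lipschitz $f:[0,\infty)\to[0,\infty)$. For ergodic $S$ the same limit then holds under $\mu$ conditioned on $Q$ \cite{HLV,Zw}.

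Let $\pi$ be an irreducible permutation of $d$ letters and let $\lambda\in\R^d$ be a positive vector with $\sum\lambda_a=1$. The interval exchange $T=T_{\pi,\lambda}$ cuts $[0,1)$ into intervals of lengths $\lambda_a$ and rearranges them according to $\pi$. Let $\e_n(x)\in\Z^d$ count the visits of $x,\dots,T^{n-1}x$ to these intervals, and put $\e_{-n}(x)=-\e_n(T^{-n}x)$. We call $\e_n(x)$ the \emph{visit vector} of the orbit segment.

The image $H(\pi)$ of the intersection matrix $\Omega_\pi$ is a rational subspace of $\R^d$ which contains positive vectors. Its dimension is $2g$, where $g$ is the \emph{genus} of $\pi$. For instance, the order reversing permutation has genus $\lfloor d/2\rfloor$. See \cite{Vi,Yoc} for background.

\section{The PLT for (skew-)products over interval exchanges}

For $\xi\in\R^d$ consider the map of $[0,1)\times\T$, $\T=\R/\Z$, given by
\[
S_\xi(x,y)=(Tx,\;y+\xi\cdot\e_1(x)).
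\]
It preserves Lebesgue measure $\mu$, and $S_\xi^n(x,y)=(T^nx,y+\xi\cdot\e_n(x))$.

\begin{theorem}\label{thm:main}
Let $\pi$ have genus at least two. For almost every $\lambda$ the following holds. Let $\xi_0\in\R^d$ be arbitrary and let $\eta\in\Z^d$ have positive entries. Then for almost every $\gamma\in\R$, almost every $x^*$, every $y^*$, and every bounded Jordan measurable $D\subset\R^2$ of positive area, the family
\[
(x^*,y^*)+rD,\qquad r\to0,
\]
is Poisson for $S_{\xi_0+\gamma\eta}$. In particular this map satisfies the PLT almost everywhere.
\end{theorem}

Taking $\xi_0=0$ and $\eta=\one=(1,\dots,1)$ gives a direct product with the rotation $R_\gamma$.

\begin{corollary}\label{cor:prod}
If $\pi$ has genus at least two, then for almost every $\lambda$ and $\gamma$ the product $T_{\pi,\lambda}\times R_\gamma$ satisfies the PLT almost everywhere.
\end{corollary}

\section{Examples}

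\begin{theorem}\label{thm:flow}
In every stratum of translation surfaces of genus at least two and area one, for Masur--Veech almost every surface, the time-one map of the vertical flow satisfies the PLT almost everywhere.
\end{theorem}

The genus matters. If $T$ is a rotation, or if the surface is a torus, the maps above are toral translations.

\begin{proposition}\label{prop:torus}
An ergodic translation of a flat two-torus satisfies the PLT at no point.
\end{proposition}

We make no claim about individual surfaces, or about permutations of genus one which are not rotations.

\section{The PLT from symmetries}

The following criterion assumes neither mixing nor positive entropy.

\begin{proposition}\label{prop:crit}
Let $S$ preserve a probability measure $\mu$, and let $Q=Q_r$ have measure $q\to0$. Suppose that whenever $t$, $1/\delta$ and $1/\eps_0$ are positive integers, one can choose for each small $r$ an integer $L=o(1/q)$, automorphisms $U_1,\dots,U_M$ of $\mu$ commuting with $S$, and integrable functions $w_1,\dots,w_M\ge0$, so that each of the following has upper limit at most $\eps_0$:
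\begin{align*}
&\frac1q\sum_{\ell=1}^{L}\mu(Q\cap S^{-\ell}Q),\tag{NSR}\\
&\frac1q\Big\|1_Q-\sum_iw_i\Big\|_1,\tag{COV}\\
&\frac1q\sum_i\sum_{L<\ell\le t/q}\int w_i\cdot|1_Q-1_Q\circ U_i|\circ S^\ell\,d\mu,\tag{LOC}\\
&\|\bar\rho-1\|_1.\tag{SPR}
\end{align*}
Here
\[
\rho=\sum_iw_i\circ U_i^{-1},\qquad m=\lceil\delta/q\rceil,\qquad\bar\rho=\frac1{qm}\sum_{n=0}^{m-1}\rho\circ S^n.
\]
Then the family $Q_r$ is Poisson.
\end{proposition}

Condition (NSR) excludes short returns. By (COV), each visit is assigned a symmetry, and by (LOC) this symmetry leaves the later visits alone. Condition (SPR) says that the symmetries spread $Q$ so thinly that a law of large numbers applies.

\part{Proofs}

\section{Proof of the criterion}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
(i) Fix $t$ and $K$. Let $f\ge0$ be $K$-Lipschitz and vanish on $[t,\infty)$, and let $F=F_f$ be the integrand in \eqref{eq:laplace}. We claim that, uniformly in such $f$,
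\begin{equation}\label{eq:palm}
\frac1q\int_QF\,d\mu-\int F\,d\mu\to0 .
\end{equation}
Define $F'$ in the same way, summing only over $n>L$. Then $\|F-F'\|_1\le Lq\to0$. Since $U_i$ commutes with $S$,
\[
|F'-F'\circ U_i|\le\sum_{L<\ell\le t/q}|1_Q-1_Q\circ U_i|\circ S^\ell .
\]
Using (NSR), (COV) and (LOC) in turn, and $\int w_i\cdot F'\circ U_i=\int w_i\circ U_i^{-1}\cdot F'$, we get
\[
\Big|\frac1q\int_QF-\frac1q\int\rho F'\Big|\le3\eps_0+o(1).
\]
The function $F^*=\max_{0\le n<m}|F'\circ S^n-F'|$ is at most $1$, and
\[
F^*\le\sum_{n=1}^{L+m}1_Q\circ S^n+Kmq\sum_{1\le n\le t/q+m}1_Q\circ S^n .
\]
Hence $\int F^*\le\delta+K\delta(t+\delta)+o(1)$. By invariance $\frac1q\int\rho F'=\frac1{qm}\sum_{n<m}\int\rho\circ S^n\cdot F'\circ S^n$, so
\[
\Big|\frac1q\int\rho F'-\int F'\Big|\le\int\bar\rho F^*+\|\bar\rho-1\|_1\le\int F^*+2\|\bar\rho-1\|_1 .
\]
As $\delta$ and $\eps_0$ are arbitrary, (SPR) gives \eqref{eq:palm}.

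(ii) Put $\mathcal L_n=\int\exp(-\sum_{j\ge n}f(jq)1_Q\circ S^j)\,d\mu$ and $f_n=f(\cdot+nq)$. Then $\int F_{f_n}=\mathcal L_{n+1}$, and by \eqref{eq:palm}
\[
\mathcal L_n=\mathcal L_{n+1}-(1-e^{-f(nq)})\int_QF_{f_n}=\mathcal L_{n+1}\big(1-q(1-e^{-f(nq)})\big)+o(q)
\]
uniformly in $n$. Since $\mathcal L_n=1$ for $n>t/q$, iteration yields \eqref{eq:laplace}.
\end{proof}

\section{Renormalisation}

\subsection{Standard facts}
Zorich's acceleration of Rauzy--Veech induction gives nested intervals $I^{(k)}$ with left endpoint $0$. The first return map $T_k$ to $I^{(k)}$ exchanges $d$ intervals $I^{(k)}_a$ according to a permutation $\pi_k$. The images of $I_a^{(k)}$ before its return are the \emph{floors} of the \emph{tower} of level $k$ and type $a$. The floors of level $k$ partition $[0,1)$. An orbit segment which runs once through a tower is also called a tower.

Let $A^{(k,k')}_{ba}$ be the number of towers of level $k$ and type $a$ in a tower of level $k'$ and type $b$. Put $A^{(k)}=A^{(0,k)}$ and $A_k=A^{(k,k+1)}$. The rows of $A^{(k)}$ are the visit vectors of the towers, and $A^{(k)}\one$ lists their heights. We use the maximum norm on vectors and the corresponding norm on matrices.

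We rely on the following results \cite{V82,Z96,F02,AV}; see also \cite{Vi,Yoc}.
\begin{enumerate}[(R1)]
\item The induction has an invertible extension $Z$ acting on normalised zippered rectangles $\omega=(\pi,\lambda,\tau)$. It preserves an ergodic probability measure in the Lebesgue class, and $\log\|A_0\|$ is integrable. Fix $\pi$, and fix which of the last top and last bottom intervals is longer. Then $\lambda$ takes all values subject to this condition, and the direction of $\tau$ varies independently in a nonempty open set. The matrices $A_k$, $k<0$, depend only on $(\pi,\tau)$. The vector of heights $h=-\Omega_\pi\tau\in H(\pi)$ is positive.
\item The matrix $A^{(k,k')}$ is unimodular and maps $H(\pi_k)$ onto $H(\pi_{k'})$.
\item In genus at least two the two largest Lyapunov exponents satisfy $\theta_1>\theta_2>0$ and are simple. The first Oseledets line is $\R h$, the second lies in $H(\pi)$, and $\lambda^\perp$ is the sum of all Oseledets spaces but the first. Moreover $|I^{(k)}|=e^{-\theta_1k+o(k)}$.
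\end{enumerate}

From now on $\omega$ is typical, $\eta$ is fixed, $v\in H(\pi)\cap\lambda^\perp$ spans the second Oseledets line, and $\beta=\theta_2/\theta_1\in(0,1)$.

By the ergodic theorem, the times $k$ at which $Z^k\omega$ visits a given set of positive measure have positive frequency, and hence gaps $o(k)$. We apply this to occurrences of a fixed block with positive matrix. It follows that every height of level $k$ is $e^{\theta_1k+o(k)}$. Since that matrix contracts the Hilbert metric, it also follows that for fixed $\delta>0$ and $k'\ge(1+\delta)k$ the rows of $A^{(k,k')}$ are proportional up to factors $1+o(1)$.

\subsection{Equidistribution}
The first part of the next lemma is due to Zorich \cite{Z97}.

\begin{lemma}\label{lem:equi}
The following hold uniformly in $x$.
\begin{enumerate}[(i)]
\item If $u\in\lambda^\perp$, then $|u\cdot\e_n(x)|\le|n|^{\beta+o(1)}$ as $|n|\to\infty$.
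\item For each $\delta>0$, uniformly over intervals $J$, as $n\to\infty$,
\[
\Big|\sum_{j<n}1_J(T^jx)-n|J|\Big|\le o(1)\,n|J|+n^\delta .
\]
\item Fix $\delta>0$ and let $r\to0$. If $g:[0,1)\to[0,1]$ is supported in an interval of length $2r$ and has $O(rn)$ steps, where $n\ge1/r$, then for $m\ge n^{1+\delta}$
\[
\sum_{j<m}g(T^jx)=m\Big(\int g+o(r)\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A segment of length $n$ is a concatenation of towers, with at most $2\|A_k\|=e^{o(k)}$ of each level $k\le(1+o(1))\theta_1^{-1}\log n$. A tower of level $k$ contributes at most $|A^{(k)}u|\le e^{\theta_2k+o(k)}$.

(ii) We may assume $\delta<1$. Choose $k$ and $k'$ with $e^{\theta_1k}=n^{1-\delta/2+o(1)}$ and $e^{\theta_1k'}=n^{1-\delta/4+o(1)}$. The vector of lengths $|I_a^{(k)}|$ is a positive combination of the rows of $A^{(k,k')}$, hence almost proportional to each of them. So a tower of level $k'$ and height $n'$ visits each floor $E$ of level $k$ exactly $n'|E|(1+o(1))$ times. Our segment lies between two concatenations of such towers, both of length $n(1+o(1))$. The interval $J$ lies between two unions of floors of level $k$, both of measure $|J|+O(n^{-1+\delta/2+o(1)})$. This proves (ii).

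(iii) Apply (ii), with a smaller exponent, to each step of $g$.
\end{proof}

\subsection{The level of the target}
Put
\[
I=[x^*-r,x^*+r],\qquad\kappa=\frac{1-\beta}{2d+6}<\frac14 .
\]

\begin{lemma}\label{lem:k0}
For almost every $x^*$ there are levels $k_0=k_0(r)$, with $e^{\theta_1k_0}=r^{-1+o(1)}$, such that for small $r$:
\begin{enumerate}[(i)]
\item $I$ lies in a single floor of level $k_0$;
\item if $\m\in\Z^d$, $|\m|\le r^{-2\kappa}$ and $\m\cdot A^{(k_0)}\eta=0$, then $\m\perp H(\pi_{k_0})$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $e^{\theta_1k+o(k)}$ floors of level $k$. By Borel--Cantelli, for almost every $x^*$ and each $\delta>0$, the distance from $x^*$ to their endpoints eventually exceeds $e^{-(\theta_1+\delta)k}$.

The direction of $h$ is distributed in the Lebesgue class of the rational space $H(\pi)$. So for some $c_0>0$ the condition
\[
|\m\cdot h|\ge c_0|\m|^{-d-1}|h|\qquad\text{for all }\m\in\Z^d\setminus H(\pi)^\perp
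\]
defines a set of positive measure. The visits to this set have gaps $o(k)$. Letting $\delta\to0$ slowly, we can choose $k_0$ among them so that (i) holds and $e^{\theta_1k_0}=r^{-1+o(1)}$.

By (R3) the angle between $A^{(k_0)}\eta$ and the heights of $Z^{k_0}\omega$ is at most $r^{1-\beta+o(1)}$. Thus for $\m\not\perp H(\pi_{k_0})$
\[
\frac{|\m\cdot A^{(k_0)}\eta|}{|A^{(k_0)}\eta|}\ge c_0|\m|^{-d-1}-|\m|\,r^{1-\beta+o(1)} .
\]
This is positive when $|\m|\le r^{-2\kappa}$, because $2\kappa(d+2)<1-\beta$.
\end{proof}

We fix such an $x^*$ until the end of Section~\ref{sec:rect}.

\section{Pair correlations}

\subsection{Additive energy}
The \emph{energy} of a finite set of integers is the number of solutions of $s_1+s_2=s_3+s_4$ in it. The set in the next lemma has $O(1/r)$ elements, so the trivial bound is $O(r^{-3})$.

\begin{lemma}\label{lem:energy}
There is $c>0$ such that, for each $C$ and uniformly in $x$, the set
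\[
\mathcal S_x=\{\eta\cdot\e_j(x):\ |j|\le Cr^{-2},\ T^jx\in I\}
\]
has energy $O(r^{-3+c})$.
\end{lemma}

\begin{proof}
(i) \emph{Reduction to one tower.} Cut $\mathcal S_x$ into $O(r^{-1+\kappa})$ pieces by consecutive intervals of length $r^{-1-\kappa}$. In a solution, the pieces containing $s_1,s_2,s_3$ leave $O(1)$ choices for the piece containing $s_4$. By H\"older's inequality, four given pieces contribute at most the largest of their energies. It therefore suffices to bound the energy of a piece by $O(r^{-3\kappa+c})$.

By Lemma~\ref{lem:k0}(i), a translate of the piece consists of numbers $P_j\cdot A^{(k_0)}\eta$. Here the $P_j\in\Z^d$ are the visit vectors, for $T_{k_0}$, of initial parts of a $T_{k_0}$-orbit segment of length at most $r^{-\kappa+o(1)}$. By Lemma~\ref{lem:k0}(ii), every solution satisfies $P_{j_1}+P_{j_2}-P_{j_3}-P_{j_4}\perp H(\pi_{k_0})$. For a suitable $k'=(1+\kappa)k_0+o(k_0)$ the segment is covered by two towers of level $k'$.

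Let $\mathcal T_k=H(\pi_k)/(H(\pi_k)\cap\Z^d)$, with Haar probability measure. View the tower of level $k\ge k_0$ and type $b$ as a $T_{k_0}$-orbit segment, of length $N_b^{(k)}$. For $\zeta\in\mathcal T_{k_0}$ put
\[
\Phi_b^{(k)}(\zeta)=\sum_{P}e^{2\pi i\,\zeta\cdot P},
\]
where $P$ runs over the visit vectors of its initial parts of lengths $0,\dots,N_b^{(k)}-1$. Write $\Phi=\Phi_b^{(k')}$ and $N=N_b^{(k')}=r^{-\kappa+o(1)}$. By orthogonality and the triangle inequality in $L^4$, it is enough to prove
\begin{equation}\label{eq:L4}
\int|\Phi|^4d\zeta\le N^{3-c'}
\end{equation}
for some $c'>0$. Since $H(\pi_{k_0})$ contains a positive vector, the characters in $\Phi$ are distinct, and $\int|\Phi|^2=N$.

(ii) \emph{A Riesz product.} Choose $\ell_0$ and a set $\mathcal G$ of positive measure such that $Z^t\omega\in\mathcal G$ implies:
\begin{itemize}
\item $A^{(t-2\ell_0,t-\ell_0)}$ is positive;
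\item $I^{(t)}$ lies in the leftmost interval $I_a^{(t-\ell_0)}$;
\item all entries of $A^{(t,t+\ell_0)}$ are at least $2$.
\end{itemize}
Each property has probability close to one when $\ell_0$ is large. Shrinking $\mathcal G$, we may assume that $A^{(t-2\ell_0,t+\ell_0)}$ is bounded and that visits to $\mathcal G$ are more than $3\ell_0$ apart. Let $t_1<\dots<t_m$ be the visits in $[k_0+2\ell_0,k'-\ell_0]$, so that $m\asymp k_0$. Put $\zeta_t=A^{(k_0,t)}\zeta$, and let $\|\zeta_t\|$ be its distance to $\Z^d$.

Each $\Phi^{(k+1)}_b$ is a sum of unimodular multiples of the $\Phi^{(k)}_a$, one for each tower it contains. Hence $\varrho_k=\max_b|\Phi_b^{(k)}|/N_b^{(k)}$ does not increase with $k$.

Let $t=t_s$ and let $j$ be any type. Each tower of level $t+\ell_0$ contains a tower of level $t$ and type $j$ followed by another tower of level $t$. Both begin with a tower of level $t-\ell_0$ and the same type $a$. The two corresponding multiples of $\Phi_a^{(t-\ell_0)}$ have ratio $e^{2\pi i(\zeta_t)_j}$. The ratios $N_a^{(t-\ell_0)}/N_b^{(t+\ell_0)}$ are bounded below. Choosing the best $j$, we get $\varrho_{t+\ell_0}\le(1-c_1\|\zeta_t\|^2)\varrho_{t-\ell_0}$ with $c_1>0$. Therefore
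\begin{equation}\label{eq:riesz}
|\Phi(\zeta)|\le N\prod_{s=1}^m\big(1-c_1\|\zeta_{t_s}\|^2\big).
\end{equation}

(iii) \emph{The exceptional frequencies.} For small $\delta>0$ let $\mathcal B$ be the set of $\zeta$ such that $\|\zeta_{t_s}\|>\delta$ for at most $\delta m$ indices $s$. By (R2) we may estimate its measure in the variable $\zeta_{t_1}\in\mathcal T_{t_1}$. Lift this variable to a point $z_1$ of a bounded fundamental domain. Put $C_s=A^{(t_s,t_{s+1})}$ and $z_{s+1}=C_sz_s$, and write $z_s=\m_s+u_s$ with $\m_s\in\Z^d$ and $|u_s|\le1/2$. Then
\[
\m_{s+1}-C_s\m_s=C_su_s-u_{s+1}.
\]
This integer vector has at most $(\|C_s\|+2)^d$ possible values. It vanishes if $|u_s|,|u_{s+1}|\le\delta$ and $\|C_s\|\le1/(4\delta)$.

The numbers $\psi_s=\log(\|C_s\|+2)$ are the values of an integrable function along the orbit of the map induced on $\mathcal G$. Let $R=\log(1/(4\delta))$. For $\zeta\in\mathcal B$, the sum of $\psi_s$ over the indices where the vector does not vanish is at most
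\[
2\delta mR+\sum_s\psi_s1_{\psi_s>R}.
\]
By the ergodic theorem this is at most $o_\delta(1)m$ for small $r$, where $o_\delta(1)\to0$ as $\delta\to0$. There are $e^{o_\delta(1)m}$ choices for the set $\{s:|u_s|>\delta\}$ and $O(1)$ choices for $\m_1$. So $\mathcal B$ produces at most $e^{o_\delta(1)m}$ sequences $(\m_s)$.

For a given sequence, both $z_1$ and $A^{(t_1,t_m)}z_1$ are confined to sets of bounded diameter. The measure of such $z_1$ is $O(1/\Lambda)$, where $\Lambda$ is the norm of the second exterior power of $A^{(t_1,t_m)}$ restricted to $H(\pi_{t_1})$. By submultiplicativity and (R3),
\[
\Lambda\ge e^{(\theta_1+\theta_2)(t_m-t_1)+o(k_0)}=N^{1+\beta+o(1)}.
\]
Fixing $\delta$ small enough, we obtain $|\mathcal B|\le N^{-1-\beta/2}$. Off $\mathcal B$, \eqref{eq:riesz} gives $|\Phi|\le Ne^{-c_1\delta^3m}$. Hence
\[
\int|\Phi|^4\le N^{3-\beta/2}+N^3e^{-2c_1\delta^3m}.
\]
Since $m\asymp\log N$, this proves \eqref{eq:L4}.
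\end{proof}

\subsection{Averaging over $\gamma$}
Fix $\xi_0$ and write $\xi=\xi_0+\gamma\eta$ and $S=S_\xi$. For $n\in\Z$ and $\mathbf c\in\Z^d$ put
\[
U_{n,\mathbf c}(x,y)=S^n(x,y)-(0,\xi\cdot\mathbf c).
\]
These maps preserve $\mu$, commute with $S$, and satisfy $U_{n,\mathbf c}U_{n',\mathbf c'}=U_{n+n',\mathbf c+\mathbf c'}$. Let $r$ run through the sequence $r_j=j^{-K}$, where $K=8/c$ and $c$ comes from Lemma~\ref{lem:energy}.

\begin{lemma}\label{lem:pair}
Suppose that for each such $r$ we are given, independently of $\gamma$,
\begin{itemize}
\item Borel functions $g,g'$ with $0\le g,g'\le1_I$, and arcs $J,J'$ of length at most $2r$;
\item $n\in\Z$ and $\mathbf c\in\Z^d$ of size $O(r^{-2})$;
\item weights $\varpi_\ell\in[0,1]$ supported on $|\ell|=O(r^{-2})$.
\end{itemize}
Put $\sigma_\ell(x)=\eta\cdot(\e_{\ell+n}(x)-\mathbf c)$. Then for almost every $\gamma$
\begin{multline*}
\sum_\ell\varpi_\ell\int_{\sigma_\ell\ne0}(g\otimes1_J)\cdot(g'\otimes1_{J'})\circ U_{\ell+n,\mathbf c}\,d\mu\\
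\le|J||J'|\sum_\ell\varpi_\ell\int g\cdot g'\circ T^{\ell+n}dx+o(r^2).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\mathcal K(u)=|J\cap(J'-u)|$. Integration in $y$ turns the left side into
\[
Y(\gamma)=\sum_\ell\varpi_\ell\int_{\sigma_\ell\ne0}g\cdot g'\circ T^{\ell+n}\cdot\mathcal K\big(\xi_0\cdot(\e_{\ell+n}-\mathbf c)+\gamma\sigma_\ell\big)\,dx .
\]
This is $1$-periodic in $\gamma$. Since $\widehat{\mathcal K}(0)=|J||J'|$, its mean $\bar Y$ is at most the main term on the right.

Let $W(\sigma)$ be the measure of the set of $x\in I$ such that $T^jx\in I$ and $\eta\cdot\e_j(x)=\sigma$ for some $j$ in the range $|j|=O(r^{-2})$ that occurs. As $\eta$ is positive, $j$ is unique. Thus
\[
Y-\bar Y=\sum_{l\ne0}\sum_{\sigma\ne0}\widehat{\mathcal K}(l)\,b_{l,\sigma}\,e^{2\pi i\,l\sigma\gamma},\qquad|b_{l,\sigma}|\le W(\sigma+\eta\cdot\mathbf c).
\]
We have $|\widehat{\mathcal K}(l)|\le\min(2r,1/|l|)^2$. Parseval's identity, Cauchy--Schwarz over the factorisations of $l\sigma$, and the divisor bound give
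\[
\int_0^1|Y-\bar Y|^2d\gamma\le r^{3-o(1)}\sum_\sigma W(\sigma)^2 .
\]
Let $R_x(\sigma)$ count the representations of $\sigma$ as a difference of two elements of $\mathcal S_x$, defined with a large $C$. Averaging over $\lceil r^{-2}\rceil$ iterates of $T$ gives $W(\sigma)\le r^2\int R_x(\sigma)\,dx$. Hence, by Lemma~\ref{lem:energy},
\[
\sum_\sigma W(\sigma)^2\le r^4\sup_x\sum_\sigma R_x(\sigma)^2=O(r^{1+c}).
\]
By Chebyshev's inequality, $|Y-\bar Y|>r^{2+c/4}$ on a set of $\gamma$ of measure at most $r^{c/2-o(1)}$. This is summable along $r_j$.
\end{proof}

\section{The PLT for rectangles}\label{sec:rect}

\subsection{The strategy}
We apply Proposition~\ref{prop:crit} with symmetries $U_{n,\mathbf c}$, where $n$ and $\mathbf c$ are the height and the visit vector of a tower that fills almost all of $[0,1)$. Such a map barely moves most points, which gives (LOC). The remaining points have visit vector different from $\mathbf c$, and we measure the difference by $v$. Since $\theta_2>0$, differences at well separated levels have different orders of magnitude and cannot cancel. This gives (SPR).

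\subsection{Rigidity times}

\begin{lemma}\label{lem:rigid}
Let $0<\eps<1/4$. There are $p>0$ and an infinite set of levels $k$, with gaps $o(k)$, each having a tower whose height $n$ and visit vector $\mathbf c$ satisfy the following.
\begin{enumerate}[(i)]
\item There is a Rokhlin tower $G$ of height $n$ over an interval, with $|G|\ge1-3\eps$, on which $\e_n=\mathbf c$ and $T^nx=x+s$ for a constant $s$ with $|s|\le|I^{(k)}|$.
\item $|v\cdot\mathbf c|=n^{\beta+o(1)}$, and $|v\cdot(\e_n-\mathbf c)|\ge\frac12|v\cdot\mathbf c|$ on a set of measure at least $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the last top letter of $\pi$. By (R1), the conditions
\[
\lambda_a>1-\eps,\qquad\lambda_ah_a>(1-\eps)\lambda\cdot h
\]
define a set of positive measure.

We claim that $v_a\ne0$ almost everywhere. The plane spanned by $h$ and $v$ consists of the vectors whose backward iterates decay at rate at least $\theta_2$, so it depends only on $(\pi,\tau)$. Choose $u$ in it, depending only on $(\pi,\tau)$ and not parallel to $h$. Then $v$ is proportional to $(h\cdot\lambda)u-(u\cdot\lambda)h$, whose $a$-th entry is $\lambda\cdot(u_ah-h_au)$. As $u_ah-h_au\ne0$, this vanishes only on a hyperplane of $\lambda$.

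Let $v_j$, $j\in\Z$, be the iterates of $v$ under the cocycle. Since $\theta_2>0$, the sum $\sum_{j<0}\|A_j\|\,|v_j|/|v|$ is finite almost everywhere. Restrict the above set to a subset of positive measure on which this sum, $|v|/|v_a|$ and $\max h/\min h$ are bounded. Take for $k$ the large times at which $Z^k\omega$ visits this subset, and use the tower of type $a$.

The angle between $A^{(k)}\one$ and the heights of $Z^k\omega$ tends to zero. So the heights of level $k$ are comparable, and our tower has measure at least $1-\eps-o(1)$. On $I_a^{(k)}$ the map $T_k$ is a translation by some $s$ with $|s|\le\eps|I^{(k)}|$. Let $G$ be the part of the tower above $I_a^{(k)}\cap T_k^{-1}I_a^{(k)}$. A point of $G$ completes the tower, enters it again, and after $n$ steps is back on its own floor, displaced by $s$. This proves (i).

The number $v\cdot\mathbf c$ is the $a$-th entry of $v_k$. So it is comparable to $|v_k|=n^{\beta+o(1)}$. A segment of length $n$ consists of $O(1)$ towers of level $k$ and at most $2\|A_j\|$ towers of each level $j<k$. By the choice of $k$ it follows that $|v\cdot(\e_n-\mathbf c)|\le C|v\cdot\mathbf c|$ everywhere, with $C$ independent of $k$. On the other hand $v\cdot\lambda=0$ gives
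\[
\int v\cdot(\e_n-\mathbf c)\,dx=-v\cdot\mathbf c .
\]
Hence (ii) holds with $p=1/(2C)$.
\end{proof}

Fix $\eps$ and an integer $M$. For $1\le i\le M$ choose a level from Lemma~\ref{lem:rigid}, with data $n_i,\mathbf c_i,G_i,s_i$, such that
\[
n_i=r^{-1-\kappa i/M+o(1)} .
\]
Then $s_i=o(r)$. Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put
\[
U_i=U_{n_i,\mathbf c_i},\qquad\chi_i=\psi\Big(\frac{|v\cdot(\e_{n_i}-\mathbf c_i)|}{|v\cdot\mathbf c_i|}\Big),\qquad p_i=\int_0^1\chi_i\ge p .
\]
The discontinuities of $\chi_i$ lie on boundedly many orbit segments of length $n_i$. So $\chi_i$ has $O(rn_i)$ steps in $I$, by Lemma~\ref{lem:equi}(ii). The same is true of $1_{G_i}$, whose floors have length $o(r)$ and left endpoints on one such segment.

\begin{lemma}\label{lem:indep}
For intervals $I'\subset I$ of length $\asymp r$ and for $j<i$,
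\[
\int_{I'}\chi_i=p_i|I'|+o(r),\qquad\int_{I'}\chi_i\chi_j=p_ip_j|I'|+o(r),\qquad|I'\cap G_i|=|G_i||I'|+o(r).
\]
\end{lemma}

\begin{proof}
Let $g=1_{I'}$ or $g=1_{I'}\chi_j$, and let $m=\lfloor r^{-1-\kappa(i-1/2)/M}\rfloor$. By Lemma~\ref{lem:equi}(iii), the averages of $g$ over $m$ iterates are $\int g+o(r)$. For $0\le l<m$, Lemma~\ref{lem:equi}(i) gives
\[
|v\cdot\e_{n_i}\circ T^l-v\cdot\e_{n_i}|\le m^{\beta+o(1)}=o(|v\cdot\mathbf c_i|),
\]
so $\chi_i\circ T^l=\chi_i+o(1)$ uniformly. Averaging the identity $\int g\chi_i=\int g\circ T^l\cdot\chi_i\circ T^l$ over $l$ gives $\int g\chi_i=p_i\int g+o(r)$. This proves the first two claims. For the third, apply Lemma~\ref{lem:equi}(ii) to the segments of length $n_i$ starting in the base of $G_i$.
\end{proof}

\subsection{Different levels do not cancel}

\begin{lemma}\label{lem:cancel}
Let $r$ be small and $j<i$. If $x\in I$, $T^nx\in I$ and $\chi_i(x)>0$, then $\eta\cdot(\e_n(x)-\mathbf c_i+\mathbf c_j)\ne0$.
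\end{lemma}

\begin{proof}
Suppose that $\mathbf b=\e_n(x)-\mathbf c_i+\mathbf c_j$ satisfies $\eta\cdot\mathbf b=0$. Positivity of $\eta$ gives $n=O(n_i)$. The points $x$ and $T^nx$ lie in the same floor of level $k_0$. So $\e_n(x)$ is, up to sign, a sum of visit vectors of towers of level $k_0$, and the same holds for $\mathbf c_i$ and $\mathbf c_j$. Therefore $\mathbf b=(A^{(k_0)})^{\mathsf T}\m$ with $\m\in\Z^d$ and $|\m|\le r^{-\kappa+o(1)}$. By Lemma~\ref{lem:k0}(ii) and (R2), $\mathbf b\perp H(\pi)$. In particular $v\cdot\mathbf b=0$.

Apply Lemma~\ref{lem:equi}(i) to $\eta-(\eta\cdot\lambda)\one$ and to the three segments defining $\mathbf b$. Together with $\eta\cdot\mathbf b=0$ this gives $|n-n_i+n_j|\le n_i^{\beta+o(1)}$. Hence $n_j$ and $|n-n_i|$ are at most $n_i^{1-\delta}$, for some fixed $\delta>0$. Now
\[
v\cdot\mathbf b=v\cdot(\e_{n_i}(x)-\mathbf c_i)+v\cdot\e_{n-n_i}(T^{n_i}x)+v\cdot\mathbf c_j .
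\]
Since $\chi_i(x)>0$, the first term has modulus at least $\frac14|v\cdot\mathbf c_i|=n_i^{\beta+o(1)}$. The other two have modulus at most $n_i^{(1-\delta)\beta+o(1)}$. This contradicts $v\cdot\mathbf b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(i) \emph{Reductions.} The map $S$ commutes with vertical translations, so we may take $y^*=0$. After rescaling $r$ we may assume $D\subset(-1,1)^2$. If $\mu(Q\triangle Q')\le\eps\mu(Q)$, the left sides of \eqref{eq:laplace} for $Q$ and $Q'$ differ by $O_f(\eps)$. Since $r_{j+1}/r_j\to1$, it is enough to treat the radii $r_j$ and the countably many $D$ which are finite unions of rational rectangles. Thus
\[
Q=\bigsqcup_\nu I_\nu\times J_\nu,\qquad I_\nu\subset I,\qquad|I_\nu|\asymp|J_\nu|\asymp r,\qquad q\asymp r^2 .
\]
We verify the hypotheses of Proposition~\ref{prop:crit} for almost every $\gamma$, with
\[
L=\lfloor r^{-3/2}\rfloor,\qquad P=\sum_ip_i\ge Mp,\qquad w_i=\chi_i1_Q/P .
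\]
Altogether Lemma~\ref{lem:pair} is used countably many times. The theorem then follows by exchanging the quantifiers on $x^*$ and $\gamma$ with Fubini's theorem.

(ii) \emph{Condition} (NSR). For $\ell\ge1$ we have $\eta\cdot\e_\ell>0$. By Lemmas~\ref{lem:pair} and~\ref{lem:equi},
\[
\sum_{\ell=1}^L\mu(Q\cap S^{-\ell}Q)=O(Lr^4)+o(r^2)=o(q).
\]

(iii) \emph{Condition} (COV). Lemma~\ref{lem:indep} and $\chi_i^2\le\chi_i$ give
\[
\int_Q\Big(\sum_i\chi_i-P\Big)^2d\mu\le(P+o(1))q .
\]
So the quantity (COV) is at most $P^{-1/2}+o(1)$.

(iv) \emph{Condition} (LOC). Let $I_\nu^i=G_i\cap I_\nu\cap(I_\nu-s_i)$. The map $U_i$ translates $I_\nu^i\times J_\nu$ onto $(I_\nu^i+s_i)\times J_\nu$, and both sets lie in $Q$. Hence
\[
|1_Q-1_Q\circ U_i|\le1_{E}+1_{E'}\circ U_i,
\]
where
\[
E=\bigcup_\nu(I_\nu\setminus I_\nu^i)\times J_\nu,\qquad E'=\bigcup_\nu\big(I_\nu\setminus(I_\nu^i+s_i)\big)\times J_\nu .
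\]
By Lemma~\ref{lem:indep} both sets have measure at most $(3\eps+o(1))q$. Their horizontal factors are unions of $O(rn_i)$ intervals.

Apply Lemma~\ref{lem:pair} with $(n,\mathbf c)=(0,0)$ for $E$ and with $(n,\mathbf c)=(n_i,\mathbf c_i)$ for $E'$. For $\ell>L$ we have $\sigma_\ell>0$ in both cases, because $\eta\cdot\mathbf c_i=o(L)$. The main terms are evaluated by Lemma~\ref{lem:equi}(iii), and $\int_Q\chi_i=(p_i+o(1))q$. We obtain
\[
\sum_{L<\ell\le t/q}\int\chi_i1_Q\cdot|1_Q-1_Q\circ U_i|\circ S^\ell\,d\mu\le(6\eps tp_i+o(1))\,q .
\]
So the quantity (LOC) is at most $6\eps t+o(1)$.

(v) \emph{Condition} (SPR). We have $\int\bar\rho=1+o(1)$ and
\[
\int\bar\rho^2=\frac1{q^2mP^2}\sum_{i,j}\sum_{|\ell|<m}\Big(1-\frac{|\ell|}m\Big)\int\chi_i1_Q\cdot(\chi_j1_Q)\circ(S^\ell U_iU_j^{-1})\,d\mu .
\]
The inner sum is symmetric in $i$ and $j$, so consider $i\ge j$. Split each integral according to whether
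\[
\sigma_\ell=\eta\cdot(\e_{\ell+n_i-n_j}-\mathbf c_i+\mathbf c_j)
\]
vanishes. The triangular weight is an average of indicators of intervals of length $m\asymp r^{-2}$. By Lemmas~\ref{lem:pair} and~\ref{lem:equi}(iii), the part with $\sigma_\ell\ne0$ contributes at most $mq^2(p_ip_j+o(1))$ to the inner sum.

If $i>j$, the part with $\sigma_\ell=0$ contributes nothing, by Lemma~\ref{lem:cancel}. If $i=j$, then $\sigma_\ell=0$ forces $\ell=0$, and the contribution is $\int_Q\chi_i^2\le(p_i+o(1))q$. Since $qm\ge\delta$,
\[
\int\bar\rho^2\le1+\frac1{\delta P}+o(1).
\]
So the quantity (SPR) is at most $(\delta P)^{-1/2}+o(1)$.

(vi) Given $t,\delta,\eps_0$, first choose $\eps$ with $6\eps t\le\eps_0$. This determines $p$. Then choose $M$ with $(\delta Mp)^{-1/2}\le\eps_0$. All hypotheses of Proposition~\ref{prop:crit} are satisfied.\qed

\section{Verification of the examples}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
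(i) After a horizontal rescaling, the vertical flow $\phi$ on almost every surface is a special flow over some $T_{\pi,\lambda}$, with roof $h\cdot\e_1(x)$. The Masur--Veech measure induces the Lebesgue class on the pairs $(\lambda,h)$, where $h$ ranges over an open cone of positive vectors in $H(\pi)$ \cite{V82,Yoc}. The rescaling turns discs into ellipses, which Theorem~\ref{thm:main} allows.

Choose a positive $\eta\in H(\pi)\cap\Z^d$. The lines parallel to $\eta$ foliate $H(\pi)$. By Fubini's theorem, for almost every $(\lambda,h)$ the conclusion of Theorem~\ref{thm:main} holds for $S=S_h$.

(ii) This $S$ is ergodic. Otherwise take an invariant set $E$ with $0<\mu(E)<1$, and a density point of $E$ at which the PLT holds. Let $Q$ be a small ball around it. The points outside $E$ which visit $Q$ before time $t/q$ have measure at most $t\mu(Q\setminus E)/q\to0$. This contradicts the PLT if $e^{-t}<1-\mu(E)$.

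The integrands $F$ in \eqref{eq:laplace} satisfy $\|F\circ S-F\|_1\to0$. So their weak limits are invariant, hence constant. It follows that \eqref{eq:laplace} holds for every absolutely continuous initial distribution. (This is Eagleson's argument \cite{Eag}.)

(iii) Use coordinates $(x,s)$ with $0\le s<h\cdot\e_1(x)$, and let $(x^*,s^*)$ be an interior point of one of the rectangles. For small $r$, the point $\phi_n(x,s)$ lies in $(x^*,s^*)+rD$ if and only if for some $j$
\[
\big(T^jx,\;s+n-h\cdot\e_j(x)\big)\in(x^*,s^*)+rD .
\]
Let $\check D$ be the reflection of $D$ in the horizontal axis. For given $j$, an integer $n$ with this property exists exactly when
\[
S^j(x,-s)\in Q:=(x^*,-s^*)+r\check D .
\]
By Lemma~\ref{lem:equi}(i), $n=(\lambda\cdot h)j(1+o(1))$ uniformly as $j\to\infty$. The normalised area of the target in the surface is $q/(\lambda\cdot h)$. So the rescaled visit times of $\phi_1$ and of $S$ agree up to factors $1+o(1)$, apart from visits at bounded times, whose probability tends to zero. The law of $(x,-s\bmod1)$ is absolutely continuous, and (ii) completes the proof.
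\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:torus}]
Let $S$ be the translation and let $Q$ be a ball of radius $r$ and measure $q$. By the pigeonhole principle there is $1\le\ell=O(1/q)$ such that $S^\ell$ moves points by at most $r/10$. Then $\mu(Q\cap S^{-\ell}Q)\ge\frac45q$. Along a subsequence of radii, $\ell q$ converges to some $t<\infty$. Conditionally on starting in $Q$, the rescaled process of visits therefore has a point arbitrarily close to $t$ with probability at least $\frac45$. If the PLT held, this conditional process would converge to the Poisson process \cite{HLV,Zw}, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALL} C. Aistleitner, G. Larcher, M. Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, Israel J. Math. 222 (2017).
\bibitem{A} M. Auer, \emph{Poisson limit theorems for systems with product structure}, arXiv preprint, January 2023.
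\bibitem{A26} M. Auer, \emph{Quenched limit theorems via mixing of all orders for random dynamical systems}, arXiv:2605.30964.
\bibitem{AF} A. Avila, G. Forni, \emph{Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. 165 (2007).
\bibitem{AFS} A. Avila, G. Forni, P. Safaee, \emph{Quantitative weak mixing for interval exchange transformations}, Geom. Funct. Anal. 33 (2023).
\bibitem{AV} A. Avila, M. Viana, \emph{Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture}, Acta Math. 198 (2007).
\bibitem{BS} A. Bufetov, B. Solomyak, \emph{H\"older regularity for the spectrum of translation flows}, J. \'Ec. polytech. Math. 8 (2021).
\bibitem{BuSu} L. Bunimovich, Y. Su, \emph{Poisson approximations and convergence rates for hyperbolic dynamical systems}, arXiv:2103.05418.
\bibitem{CDM} S. Chatterjee, P. Diaconis, E. Meckes, \emph{Exchangeable pairs and Poisson approximation}, Probab. Surv. 2 (2005).
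\bibitem{CC} J.-R. Chazottes, P. Collet, \emph{Poisson approximation for the number of visits to balls in non-uniformly hyperbolic dynamical systems}, Ergodic Theory Dynam. Systems 33 (2013).
\bibitem{DGS} M. Denker, M. Gordin, A. Sharova, \emph{A Poisson limit theorem for toral automorphisms}, Illinois J. Math. 48 (2004).
\bibitem{DMS} C. Dettmann, J. Marklof, A. Str\"ombergsson, \emph{Universal hitting time statistics for integrable flows}, J. Stat. Phys. 166 (2017).
\bibitem{Dol} D. Dolgopyat, \emph{Limit theorems for partially hyperbolic systems}, Trans. Amer. Math. Soc. 356 (2004).
\bibitem{DFL} D. Dolgopyat, B. Fayad, S. Liu, \emph{Multiple Borel--Cantelli lemma in dynamics and MultiLog law for recurrence}, J. Mod. Dyn. 18 (2022).
\bibitem{Eag} G. K. Eagleson, \emph{Some simple conditions for limit theorems to be mixing}, Teor. Verojatnost. i Primenen. 21 (1976).
\bibitem{F02} G. Forni, \emph{Deviation of ergodic averages for area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).
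\bibitem{F22} G. Forni, \emph{Twisted translation flows and effective weak mixing}, J. Eur. Math. Soc. 24 (2022).
\bibitem{GK} P. Grzegorek, M. Kupsa, \emph{Exponential return times in a zero-entropy process}, arXiv:1101.1828.
\bibitem{HLV} N. Haydn, Y. Lacroix, S. Vaienti, \emph{Hitting and return times in ergodic dynamical systems}, Ann. Probab. 33 (2005).
\bibitem{HSV} M. Hirata, B. Saussol, S. Vaienti, \emph{Statistics of return times: a general framework and new applications}, Comm. Math. Phys. 206 (1999).
\bibitem{Kat} A. Katok, \emph{Interval exchange transformations and some special flows are not mixing}, Israel J. Math. 35 (1980).
\bibitem{KM} D. H. Kim, S. Marmi, \emph{The recurrence time for interval exchange maps}, Nonlinearity 21 (2008).
\bibitem{PS} F. P\`ene, B. Saussol, \emph{Poisson law for some non-uniformly hyperbolic dynamical systems with polynomial rate of mixing}, Ergodic Theory Dynam. Systems 36 (2016).
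\bibitem{Pit} B. Pitskel, \emph{Poisson limit law for Markov chains}, Ergodic Theory Dynam. Systems 11 (1991).
\bibitem{RS} Z. Rudnick, P. Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194 (1998).
\bibitem{V82} W. Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. 115 (1982).
\bibitem{V84} W. Veech, \emph{The metric theory of interval exchange transformations I}, Amer. J. Math. 106 (1984).
\bibitem{Vi} M. Viana, \emph{Ergodic theory of interval exchange maps}, Rev. Mat. Complut. 19 (2006).
\bibitem{Yoc} J.-C. Yoccoz, \emph{Interval exchange maps and translation surfaces}, Clay Math. Proc. 10 (2010).
\bibitem{Z96} A. Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996).
\bibitem{Z97} A. Zorich, \emph{Deviation for interval exchange transformations}, Ergodic Theory Dynam. Systems 17 (1997).
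\bibitem{Zw} R. Zweim\"uller, \emph{The general asymptotic return-time process}, Israel J. Math. 212 (2016).
\end{thebibliography}

\end{document}
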